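# Rotational spectra of weakly interacting Bose-Einstein condensates at arbitrary angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the independent-mode formula for the rotational spectrum of $N$ weakly interacting trapped bosons, previously derived for $L\ll N$, holds at every angular momentum $L$. Level by level, its error is at most a constant times the square of the number of excited bosons. The constant depends neither on $N$ and $L$ nor on the level, and the square is optimal. As a consequence the formula describes almost all levels for $1\ll L\ll N^2/\ln^2N$. For each of the highest levels we also construct a polynomial wave function and prove that it is exponentially accurate in $L$, uniformly in the number of bosons.

Rotating atomic condensates have been studied in the laboratory since the first vortices were created [1,2], and they can now be prepared in the lowest Landau level [3]. For weak interactions their theory reduces to a finite matrix for each angular momentum. Its lowest eigenstate is known exactly for $L\le N$ [4–6], but much less is known about the excited states. Mottelson [7] described them for $L\ll N$ as a gas of independent multipole modes. Papenbrock and Bertsch [8] obtained the corresponding ordering of the full spectrum at fixed $L$ and large $N$, and expected it to fail once $L/N$ is not small. They also found numerically that two polynomials approximate the two highest intrinsic states, and left open how to continue this sequence.

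Ueda and Nakajima [9] and Bardek *et al.* [10] computed the next order in $1/N$, again for $L\ll N$. Yang and Cooper [11] recently interpreted few-boson spectra at low density in terms of clusters, using numerical and semiclassical arguments. Rigorous derivations of excitation spectra [12,13] expand around a fixed, non-degenerate condensate. Here the condensate can be displaced at no cost in interaction energy, and it recoils against the excited bosons by an amount that grows with $L$. In this paper we control this recoil and thereby remove the restriction on the angular momentum.

We consider $N$ bosons in a two-dimensional harmonic trap with the pair interaction $2\pi g\,\delta({\bf r}_i-{\bf r}_j)$, in oscillator units. To first order in $g$ the states of maximal alignment lie at $L+g\epsilon$ above the noninteracting ground state. Their wave functions are symmetric homogeneous polynomials $\psi(z_1,\dots,z_N)$ of degree $L$, with the weight $e^{-|z|^2}/\pi$ for each variable. The numbers $\epsilon$ are the eigenvalues of [8]

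$$
V=\sum_{i<j}W_{ij}=\frac12\sum_{i+j=k+l}\frac{(k+l)!}{2^{k+l}\sqrt{i!\,j!\,k!\,l!}}\,a_i^\dagger a_j^\dagger a_ka_l . \tag{1}
$$

Here $a_l^\dagger$ creates a boson in the orbital $z^l/\sqrt{l!}$, and $n_l=a_l^\dagger a_l$. For a set $A$ of bosons, $W_A$ is the orthogonal projector that replaces each $z_j$, $j\in A$, by the mean $z_A$ of these coordinates.

The interaction commutes with multiplication by the center of mass $z_c$. It therefore suffices to study the space $\mathcal H$ of non-spurious, i.e. translation invariant, states. Its dimension $d$ is the number of partitions of $L$ into parts $2,\dots,N$. We number its levels from the top, $\epsilon_1\ge\dots\ge\epsilon_d$.

Let us state the main result. A configuration is a set of occupation numbers $n_2,n_3,\dots$ with $\sum_l l\,n_l=L$. We assign to it the value

$$
\mu=\sum_{l\ge2}\omega_l\,n_l,\qquad \omega_l=1-2^{1-l}. \tag{2}
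$$

This lies between $m/2$ and $m$, where $m=\sum_{l\ge2}n_l$ is the number of excited bosons. Let $\mu_1\le\mu_2\le\dots$ be the values (2) of all configurations. *There is a numerical constant $C$ such that for all $N\ge2$, all $L\ge2$ and all $k\le d$,*

$$
\Bigl|\,\epsilon_k-\tfrac12N(N-1)+N\mu_k\Bigr|\le C\mu_k^2 . \tag{3}
$$

The small parameter of the independent-mode formula is thus $m/N$ rather than $L/N$.

The order of the error cannot be improved. At fixed $L$ and $N\to\infty$, the levels made of quadrupole and octupole quanta have $\mu=L/4$ and lie at $\binom N2-NL/4+\frac{27}{68}n_3(n_3-1)$ in our units [9]. For $n_3=L/3$ the last term is of order $\mu^2$.

Note also that (3) does not come from the occupation-number states being approximate eigenstates. Let $q_l=\sum_j(z_j-z_c)^l$. We show below that $q_L$ approximates the highest state. Yet the state $|n_0=N-1,n_L=1\rangle$ has a weight of only about $(1-1/N)^L$ in $q_L$.

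We now prove (3). Let $D=\binom N2-V$, and let $\lambda_k(\cdot)$ denote the $k$-th lowest eigenvalue. The letter $C$ and the symbol $O$ refer to numerical constants, and to norms in the case of vectors and operators. Fix $k$ and put

$$
M=\lceil100\mu_k\rceil,\qquad \eta=\sqrt{M/N}.
$$

Since $\mu_k\ge1/2$, it is enough to show that $\lambda_k(D)=N\mu_k+O(M^2)$. If $\eta$ exceeds a given constant, this follows from $0\le D\le N^2/2$. We may therefore assume that $\eta$ is as small as needed.

The recoil is described by a redundant collective coordinate $w$, in the spirit of ref. [14], and the condensate orbital is removed as in ref. [13]. Let $\mathcal E$ be the space of entire functions of $w$, square integrable with weight $e^{-|w|^2}/\pi$, with values in the Fock space of at most $2M$ bosons in the orbitals $l\ge2$. On this space $m$ and $\mu$ become operators $\hat m$ and $\hat\mu$. We define

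$$
\beta=\partial_w-\frac{Y}{\sqrt N},\qquad \beta^\dagger=w-\frac{Y^\dagger}{\sqrt N},\qquad Y=\sum_{l\ge2}\sqrt{l+1}\,a_{l+1}^\dagger a_l . \tag{4}
$$

A state of $m$ such bosons is a symmetric function $f(y_1,\dots,y_m)$ divisible by $(y_1\cdots y_m)^2$, and $Y$ multiplies it by $\sum_jy_j$.

Let $P$ be the orthogonal projector onto the kernel of $\beta$. It commutes with $\hat m$ and with $\Lambda=\sum_l l\,n_l-w\partial_w$. The part $\mathcal G$ of the kernel with $\Lambda=L$ consists of the vectors $G=e^{wY/\sqrt N}f$ with $f$ of angular momentum $L$. It has one dimension for each configuration with $m\le2M$. For any polynomial $f$ in $m<N$ variables, integration over $w$ gives

$$
\|f\|_*^2\equiv\bigl\|e^{w\sum_j y_j/\sqrt N}f\bigr\|^2=\int|f|^2\,e^{-\sum_j|y_j|^2+|\sum_jy_j|^2/N}\prod_j\frac{d^2y_j}{\pi}. \tag{5}
$$

If $f$ has degree $L$, the term of order $w^p$ contributes at most $(m/N)^p\binom{L+p}{p}\|f\|^2$. All vectors of $\mathcal E$ used below have definite $\Lambda$ and decay exponentially in this sense. This justifies the manipulations with $\beta$ and $\beta^\dagger$.

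One finds $[\beta,\beta^\dagger]=1-(\hat m+2n_2)/N$, which lies between $1/2$ and $1$. Hence

$$
\|\beta^\dagger F\|\le\|\beta F\|+\|F\|,\qquad P\beta^\dagger F=0,\qquad \|(1-P)F\|\le\sqrt2\,\|\beta F\| . \tag{6}
$$

For the last inequality, note that $\|\beta^\dagger F'\|^2\ge\|F'\|^2/2$. The range of $\beta^\dagger$ is therefore closed, and we may write $(1-P)F=\beta^\dagger F'$. Then $\|\beta^\dagger F'\|^2=\langle F',\beta F\rangle\le\sqrt2\,\|\beta^\dagger F'\|\,\|\beta F\|$.

We call an operator $K$ *short of degree $s$* if it is a sum of monomials of degree at most $s$ in the $a_l,a_l^\dagger$, with fixed coefficients that decay exponentially in the sum of the indices. Then $[Y,K]$ is short of degree $s$, too. Since $\beta KP=-[Y,K]P/\sqrt N$, eq. (6) gives on $\mathcal E$

$$
K=O(M^{s/2}),\qquad (1-P)KP=O(M^{s/2}/\sqrt N). \tag{7}
$$

These bounds persist when $K$ is multiplied by a bounded function of $\hat m$. They hold for $\hat\mu$ with $s=2$, because $\hat m-\hat\mu$ is short. They hold with $s=3$ for

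$$
Q=\sum_{i,j\ge2}v_{ij}\,a_i^\dagger a_j^\dagger a_{i+j},\qquad v_{ij}=2^{-i-j}\binom{i+j}{i}^{1/2}.
$$

With the cutoff $\vartheta=\min(1,2-\hat m/M)$ we define on $\mathcal G$

$$
D_t=P\bigl(N\hat\mu-t\sqrt N\,X\bigr)P,\qquad X=Q\vartheta+\vartheta Q^\dagger,\qquad 0\le t\le1 . \tag{8}
$$

To connect $\mathcal H$ with $\mathcal G$, we associate with $\psi\in\mathcal H$ the $N$-boson states

$$
\Phi(w)=e^{w\sum_jz_j/\sqrt N}\,\psi .
$$

Let $F_r\in\mathcal E$ be the component of $\Phi$ with $n_1=r$ and $N-n_0\le2M$, with the orbitals $0$ and $1$ omitted. We set $T\psi=PF_0\in\mathcal G$. The proof has five steps. The first three compare $D$ with $D_1$ by means of $T$, and the last two determine the spectrum of $D_1$.

The first step is to show that

$$
TT^\dagger=1+O(\eta^2). \tag{9}
$$

For a set $A$ of $m$ bosons, let $f_A$ be $f$ evaluated at $y_j=z_j-z_{A^c}$, $j\in A$. These variables are Gaussian with covariance

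$$
\Gamma_{ij}=\delta_{ij}+\frac1{N-m},\qquad (\Gamma^{-1})_{ij}=\delta_{ij}-\frac1N,\qquad\det\Gamma=\frac N{N-m}.
$$

Put $\psi^{(m)}=\psi(y_1,\dots,y_m,0,\dots,0)$. Comparison with (5) and translation invariance give

$$
\|f_A\|^2=\frac{N-m}{N}\,\|f\|_*^2,\qquad W_{A^c}\psi=\psi^{(m)}_A . \tag{10}
$$

The $m$-boson component of $F_0$ is the projection of $\binom Nm^{1/2}e^{w\sum_jy_j/\sqrt N}\psi^{(m)}$ onto the orbitals $l\ge2$. For $G=e^{wY/\sqrt N}f$ with $m$ bosons we thus have $\langle G,T\psi\rangle=\binom Nm^{1/2}\frac N{N-m}\langle f_A,\psi\rangle$, i.e.

$$
T^\dagger G=\frac N{N-m}\binom Nm^{-1/2}\sum_{|A|=m}f_A . \tag{11}
$$

We need the overlap of $f_A$ with a second such function $f'_B$, where $|B|=m'$ and $B\ne A$. Let $r=|A\setminus B|$ and $r'=|B\setminus A|$, and let $U$ be the complement of $A\cap B$. Both $W_{A^c}$ and $W_{B^c}$ act only on the relative coordinates of $U$. Among the linear forms in these coordinates they project onto

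$$
x=\sum_{j\in A\setminus B}c_j(z_j-z_U)\qquad\text{and}\qquad x'=\sum_{j\in B\setminus A}c_j'(z_j-z_U),
$$

respectively. With $c=\sum c_j$ and $c'=\sum c_j'$ one has $|\langle x,x'\rangle|=|cc'|/|U|$ and $\|x\|^2\ge|c|^2(1/r-1/|U|)$, and likewise for $x'$. On linear forms the product of the two projectors therefore has norm at most

$$
\kappa=\sqrt{\frac{rr'}{(N-m)(N-m')}}\le\frac{r+r'}N .
$$

On polynomials of degree $l$ in the relative coordinates of $U$ it acts as an $l$-fold tensor power and has norm at most $\kappa^l$. Since $f$ and $f'$ are divisible by the squares of their arguments, only degrees $l\ge\max(2r,2r')$ contribute to the overlap. Thus

$$
|\langle f_A,f'_B\rangle|=|\langle f_A,W_{A^c}W_{B^c}f'_B\rangle|\le\kappa^{r+r'}\|f_A\|\,\|f_B'\| .
$$

In particular the overlap vanishes unless $r,r'\ge1$.

The number of pairs $(A,B)$ with given $m,m',r,r'$, divided by $\binom Nm^{1/2}\binom N{m'}^{1/2}$, equals

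$$
\left[\binom mr\binom{N-m}{r'}\binom{m'}{r'}\binom{N-m'}{r}\right]^{1/2}\le\frac{(2MN)^{(r+r')/2}}{r!\,r'!}.
$$

We have $p^p/(r!\,r'!)\le(2e)^p$ for $p=r+r'$, and $m'-m=r'-r$. For arbitrary $G\in\mathcal G$, Schwarz's inequality in the sum over $m$ then bounds the terms $A\neq B$ of $\|T^\dagger G\|^2$ by

$$
C\sum_{r,r'\ge1}(C\eta)^{r+r'}\|G\|^2=O(\eta^2)\|G\|^2 .
$$

The terms $A=B$ give $\langle G,\frac N{N-\hat m}G\rangle$. This proves (9).

The second step concerns the interaction. Let $\chi$ project onto $\hat m<M$. We claim that

$$
\chi TD=\chi D_1T+O(M^2). \tag{12}
$$

The state $\Phi$ obeys $\sqrt N\partial_w\Phi=\sum_jz_j\Phi$. Because $\psi$ is non-spurious, it also obeys $\sqrt Nw\Phi=\sum_j\partial_{z_j}\Phi$. In second quantization $\sum_jz_j=a_1^\dagger a_0+\sqrt2a_2^\dagger a_1+Y$, and $\sum_j\partial_{z_j}$ is its adjoint. Taking components yields

$$
\begin{aligned}
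\sqrt N\beta F_r&=\sqrt{r(N-\hat m-r+1)}\,F_{r-1}+\sqrt{2(r+1)}\,a_2^\dagger F_{r+1},\\
\sqrt N\beta^\dagger F_r&=\sqrt{(r+1)(N-\hat m-r)}\,F_{r+1}+\sqrt{2r}\,a_2F_{r-1},
\end{aligned} \tag{13}
$$

for $\hat m\le2M-r$ and $\hat m\le2M-r-1$, respectively. Together with (6), the cases $r=0,1$ give

$$
\begin{aligned}
\|\beta F_0\|&\le C\eta\|F_1\|,&\|F_1\|&\le C(\|F_0\|+\|\beta F_0\|),\\
\|\beta F_1\|&\le\|F_0\|+C\eta\|F_2\|,\qquad&\|F_2\|&\le C(\|F_0\|+\|F_1\|+\|\beta F_1\|).
\end{aligned}
$$

For small $\eta$ it follows that $\|F_1\|+\|F_2\|\le C\|F_0\|$ and $\|(1-P)F_0\|\le C\eta\|F_0\|$. Applying $P$ to the second line of (13) controls $PF_1$ and $PF_2$. Altogether,

$$
\sum_{r\le2}\|F_r\|\le C\|T\psi\|,\qquad PF_1=0,\qquad \|(1-P)F_0\|+\|PF_2\|\le C\eta\|T\psi\| . \tag{14}
$$

The same argument works with any cutoff smaller than $2M$.

Sorting the terms of (1) by the number of vanishing indices gives

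$$
D=n_0\hat\mu-\Bigl[\bigl(Q+a_1^\dagger R+v_{11}a_1^{\dagger2}a_2\bigr)a_0+{\rm h.c.}\Bigr]+D',\qquad R=2\sum_{j\ge2}v_{1j}a_j^\dagger a_{j+1}.
$$

Here $D'$ is $\binom{N-n_0}2$ minus the interaction among the bosons outside the orbital $0$. It conserves $n_0$, changes $n_1$ by at most two, and obeys $0\le D'\le\binom{N-n_0}2$.

The family associated with $D\psi$ is $D\Phi$. For $\|\psi\|=1$, its component with $n_1=0$ and $\hat m<M$ is

$$
\chi\Bigl[(N\hat\mu-\sqrt NX)F_0-\sqrt NR^\dagger F_1-\tfrac12\sqrt Na_2^\dagger F_2\Bigr]+O(M^2).
$$

The remainder contains $D'$ and the effect of replacing $n_0$ by $N$ and $a_0,a_0^\dagger$ by $\sqrt N$. It is bounded by (9) and (14). We now apply $P$ and use (7) and (14). The contribution of $(1-P)F_0$ is $O(\eta\sqrt NM)=O(M^{3/2})$. That of $F_1=(1-P)F_1$ is $O(M)$, and so are those of $PF_2$ and $(1-P)F_2$. What remains is $\chi D_1T\psi$, which proves (12).

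In the third step we show that the states missed by $\chi T$ lie far from the top of the spectrum:

$$
\chi T\psi=0,\quad\|\psi\|=1\qquad\Longrightarrow\qquad\langle\psi,D\psi\rangle\ge NM/30 . \tag{15}
$$

With the cutoff $M-1$, eq. (14) gives $F_0=0$. The second line of (13) then gives $F_r=0$ for all $r$. Hence $n_0\le N-M$ in every state $\Phi(w)$.

The operator $\binom{n_0}p/\binom Np$ measures the probability that $p$ given bosons occupy the orbital $0$. By (10), its expectation value in $\Phi$, integrated over $w$, is

$$
\|\psi^{(N-p)}\|_*^2=\frac Np\,\|W_{\{1,\dots,p\}}\psi\|^2 .
$$

Doubling $p$ multiplies this operator by at most $(n_0/N)^p\le e^{-pM/N}$. For $s=2\lceil N/M\rceil$ we conclude that $\|W_{\{1,\dots,s\}}\psi\|^2\le2/e$.

On the other hand,

$$
\sum_{i<j\le s}(1-W_{ij})\ge\frac s2\bigl(1-W_{\{1,\dots,s\}}\bigr). \tag{16}
$$

This is the known gap of the averaging process on a complete graph [15], and its proof is short. Let $\pi_{ij}$ be the action of $W_{ij}$ on linear forms in the relative coordinates of the $s$ bosons. Then $\sum_{i<j}(1-\pi_{ij})=s/2$. In degree $l\ge1$, $W_{ij}$ acts as $\pi_{ij}^{\otimes l}\le\pi_{ij}\otimes1$, while in degree zero both sides of (16) vanish.

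By Bose symmetry (16) implies $\langle\psi,D\psi\rangle\ge\binom N2(1-2/e)/(s-1)$. Since $s-1\le3N/M$, eq. (15) follows.

The fourth step removes the cubic term of (8):

$$
\lambda_k(D_1)=\lambda_k(D_0)+O(M^2). \tag{17}
$$

We use the generator of a Schrieffer-Wolff transformation [16],

$$
Z=S\vartheta-\vartheta S^\dagger,\qquad S=\sum_{i,j\ge2}\frac{v_{ij}}{\omega_i+\omega_j-\omega_{i+j}}\,a_i^\dagger a_j^\dagger a_{i+j}.
$$

The denominators are at least $1/8$, so $S$ is short, and $[\hat\mu,Z]=X$. Moreover $[X,Z]=O(M^2)$. Indeed, the commutator of two short cubic operators is short of degree four, and moving $\vartheta$ through a cubic operator changes $\vartheta$ by at most $1/M$.

In a normalized eigenvector of $D_t$, eq. (7) now gives

$$
0=\langle[D_t,PZP]\rangle=N\langle X\rangle-t\sqrt N\langle[X,Z]\rangle+O(M^{5/2}).
$$

The last term accounts for omitting the intermediate projector $P$. Thus $\sqrt N\langle X\rangle=O(M^2)$. By the Hellmann-Feynman theorem, every analytic eigenvalue branch of $D_t$ has slope $O(M^2)$. This proves (17).

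The fifth step is to show that the recoil contained in $D_0=NP\hat\mu P$ is small for every $L$:

$$
\lambda_k(D_0)=N\mu_k+O(M^2). \tag{18}
$$

We work at fixed $m$. We first deform $Y$ into

$$
Y_\tau=\sum_{l\ge2}\sqrt{l+1-2\tau}\,a_{l+1}^\dagger a_l,\qquad0\le\tau\le1,
$$

and change $\beta$, $P$ and $\mathcal G$ accordingly. Since $[Y_\tau^\dagger,Y_\tau]=\hat m+2(1-\tau)n_2$, eqs. (6) and (7) hold uniformly in $\tau$. The eigenvalue problem of $P\hat\mu P$ on $\mathcal G$ is finite dimensional and analytic in $\tau$. For a normalized eigenvector $G$, differentiation of $\beta G=0$ gives $\beta\dot G=\dot Y_\tau G/\sqrt N$, where $\|\dot Y_\tau\|\le m$. The eigenvalue therefore changes at the rate

$$
2\,{\rm Re}\,\bigl\langle(1-P)\dot G,(1-P)\hat\mu G\bigr\rangle=O(M^2/N).
$$

It remains to treat $\tau=1$.

For $\tau=1$ we represent the orbital $l$ by $y^{l-2}/\sqrt{(l-2)!}$. Then $Y_1$ is again multiplication by $\sum_jy_j$, but $f$ now runs over all symmetric homogeneous polynomials of degree $L-2m$. A monomial $y^\nu=\prod_jy_j^{\nu_j}$ has the value $\mu(\nu)=m-\sum_j2^{-\nu_j-1}$, which increases with each $\nu_j$. The number $2^{-\nu_j-1}$ is the expectation value of $e^{-|y_j|^2}$ in this monomial. By (5), the Rayleigh quotient of $P\hat\mu P$ is therefore

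$$
\mathcal R(f)=m-\sum_j\frac{\mathbb E\,e^{-|y_j|^2}|f|^2}{\mathbb E\,|f|^2},
$$

where $\mathbb E$ is the Gaussian average with covariance $\Gamma$.

Suppose that $f$ contains only monomials with $\mu(\nu)\ge E$. Multiplication by $e^{wY_1/\sqrt N}$ only raises exponents and preserves this property. Hence $\mathcal R(f)\ge E$.

For the opposite bound we use the dual variables $x=\Gamma^{-1}y$ and write $f(y)=\tilde f(x)$. With respect to $\mathbb E$, the adjoint of multiplication by $y_j$ is $\partial_{x_j}$. Thus $y_j=\Gamma_{jj}^{1/2}b^\dagger$ and $\partial_{x_j}=\Gamma_{jj}^{1/2}b$ with a canonical boson $b$. Between polynomials, the function $e^{-|y_j|^2}$ has the matrix elements of $\sigma^{b^\dagger b+1}$, where $\sigma=1/(1+\Gamma_{jj})$. Normal ordering gives

$$
\mathbb E\,e^{-|y_j|^2}|f|^2=\sigma\sum_{r\ge0}\frac{(-\sigma)^r}{r!}\,\mathbb E\,|\partial_{x_j}^r\tilde f|^2 . \tag{19}
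$$

The covariance of $x$ is $\Gamma^{-1}\ge\theta$, with $\theta=1-m/N$. We may therefore write $x=x'+x''$ with independent Gaussian vectors, where $x'$ has covariance $\theta\delta_{ij}$. At fixed $x''$ we expand $\tilde f(x'+x'')$ in the orthogonal monomials $x'^\nu$. The form (19) is diagonal in these, with eigenvalues

$$
\sigma(1-\sigma/\theta)^{\nu_j}=2^{-\nu_j-1}+O(M/N).
$$

The error is uniform in $\nu_j$, because both $\sigma$ and $1-\sigma/\theta$ equal $\frac12+O(M/N)$.

Now suppose that $\tilde f$ contains only monomials with $\mu(\nu)\le E$. The shift by $x''$ only lowers exponents and preserves this property. Hence $\mathcal R(f)\le E+O(M^2/N)$.

The two classes of symmetric polynomials have as many dimensions as there are $m$-boson configurations with $\mu\ge E$ and $\mu\le E$, respectively. By the min-max principle, the ordered eigenvalues at fixed $m$ agree with the ordered values (2) up to $O(M^2/N)$. The first $k$ configurations all have $m\le2\mu_k<M$, so (18) follows. We also see that $\chi\mathcal G$ has dimension at least $k$.

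Let us assemble these results. Consider a Hermitian matrix $\mathsf A$ with blocks $\mathsf A_{ij}$, $i,j=1,2$. If $\mathsf A_{11}$ has at least $k$ rows and $\mathsf A_{22}>\lambda_k(\mathsf A)+\Delta$ with $\Delta>0$, then

$$
\lambda_k(\mathsf A)\le\lambda_k(\mathsf A_{11})\le\lambda_k(\mathsf A)+\|\mathsf A_{12}\|^2/\Delta . \tag{20}
$$

The first inequality is the min-max principle and needs no assumption on $\mathsf A_{22}$. The second follows from $\mathsf A\ge(\mathsf A_{11}-\|\mathsf A_{12}\|^2/\Delta)\oplus(\mathsf A_{22}-\Delta)$.

We apply (20) twice with $\Delta=NM/60$, noting that $N\mu_k+O(M^2)<\Delta$ for small $\eta$. First we split $D_1$ by $\chi$. The off-diagonal block is $O(\sqrt NM^{3/2})$, and the second diagonal block is at least $NM[\frac12-O(\eta)]$. With (17) and (18) this gives

$$
\lambda_k(\chi D_1\chi)=N\mu_k+O(M^2)\qquad\text{on }\chi\mathcal G .
$$

Then we split $\mathcal H$ into the range of $T^\dagger\chi$ and the kernel of $\chi T$. Since $D_1=O(NM)$, eqs. (9) and (12) give

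$$
\chi TDT^\dagger\chi=\chi D_1\chi+O(M^2),\qquad \chi TT^\dagger\chi=\chi+O(M/N).
$$

The $k$-th eigenvalue of the first block of $D$ is therefore $N\mu_k+O(M^2)$. For a unit vector $\psi$ in the kernel, eq. (12) gives

$$
\chi TD\psi=\chi D_1(1-\chi)T\psi+O(M^2),
$$

so the off-diagonal block is again $O(\sqrt NM^{3/2})$. The second diagonal block is at least $2\Delta$ by (15). Now (20) yields $\lambda_k(D)=N\mu_k+O(M^2)$, and the proof of (3) is complete.

Let us see how much of the spectrum is covered. *Let $L$ be large and $\ell=\lceil3\sqrt L\ln L\rceil\le N$. Then all but a fraction $O(1/L)$ of the non-spurious levels obey*

$$
\binom N2-\epsilon_k=N\mu_k\left[1+O\!\left(\frac{\sqrt L\,\ln L}{N}\right)\right]. \tag{21}
$$

Let $p(L)$ be the number of partitions of $L$. At most $L\,p(L-\ell)$ of them have a part larger than $\ell$, and equally many have more than $\ell$ parts. By the Hardy-Ramanujan formula $p(L)\sim e^{\pi\sqrt{2L/3}}/(4\sqrt3L)$ [17], this number is $O(p(L)/L^2)$.

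There are at least $p(L)/(L+1)$ configurations. Indeed, $p(L)$ counts the configurations of all angular momenta up to $L$, and those of angular momentum $L$ are the most numerous. Hence $d\ge p(L)/(2L)$ for large $L$, while only $O(p(L)/L^2)$ configurations have $\mu>\ell$. Eq. (21) now follows from (3). Its relative error vanishes for $L\ll N^2/\ln^2N$, which is within a logarithmic factor of the angular momentum $N(N-1)$ of the Laughlin state.

We finally turn to the wave functions of the highest levels. For $k\ge2$, let $\varphi_k$ be a highest non-spurious eigenstate of $N-1$ bosons at angular momentum $h=k$, and let $e_k$ be its energy. For $k=1$ we take $h=0$, $\varphi_1=1$ and $e_1=\binom{N-1}2$. We let one boson orbit around this state,

$$
\Psi_k=\sum_{j=1}^N(z_j-z_c)^{L-h}\,\varphi_k(z_1,\dots,z_{j-1},z_{j+1},\dots,z_N). \tag{22}
$$

Products of this type underlie the additivity of anomalous dimensions at large spin in field theory [18], and they fit the cluster picture of ref. [11].

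*There are constants $L_k$ and $C_k$, depending only on $k$, such that for $N\ge C2^k$ and $L\ge L_k$ the level $\epsilon_k$ is non-degenerate and, with $\psi_k$ its normalized eigenstate,*

$$
|\epsilon_k-e_k|\le C_k\,N\,L^h2^{-L},\qquad1-\frac{|\langle\psi_k,\Psi_k\rangle|^2}{\|\Psi_k\|^2}\le C_k\,L^h2^{-L}. \tag{23}
$$

The states $\varphi_2$ and $\varphi_3$ are the polynomials $q_2$ and $q_3$ of $N-1$ bosons, so the sequence begins with

$$
\begin{aligned}
\Psi_1&=q_L,&e_1&=\tfrac12(N-1)(N-2),\\
\Psi_2&=q_2q_{L-2}-\tfrac N{N-1}\,q_L,&e_2&=\tfrac12(N-1)(N-3),\\
\Psi_3&=q_3q_{L-3}+\tfrac3{N-1}\,q_2q_{L-2}-\tfrac{N(N+1)}{(N-1)^2}\,q_L,\qquad&e_3&=\tfrac14(N-1)(2N-7).
\end{aligned}
$$

The first two lines are the wave functions and limiting energies proposed in ref. [8]. The exact eigenstate $\varphi_4=\sum_{i<j}(z_i-z_j)^4$ given there yields the fourth, with $e_4=\frac18(N-1)(4N-15)+\frac34$.

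To prove (23), we first locate the neighboring levels. A configuration with three or more bosons has $\mu\ge1+\omega_{\lceil L/3\rceil}$, which tends to $2$ as $L\to\infty$. The lowest values (2) therefore belong to the partitions $(L),(L-2,2),(L-3,3),\dots$, and $\mu_j\to2-2^{1-j}$ at fixed $j$. Eq. (3) for $N-1$ bosons gives $e_k=\binom N2-N(2-2^{1-k})+O(1)$, which is also true for $k=1$. For $L\ge L_k$ and $N\ge C2^k$, eq. (3) for $N$ bosons then shows that

$$
|\epsilon_j-e_k|\ge\Delta_k\equiv N2^{-k-2}\qquad\text{for all }j\ne k. \tag{24}
$$

Next we estimate the width of $\Psi_k$. Let $u_j$ be the normalized linear form proportional to $z_j-z_c$, and write the $j$-th term of (22) as $\phi_j=u_j^{L-h}\varphi_k$. Since $u_j$ is orthogonal to the relative coordinates of the other bosons, we may normalize by $\|\phi_j\|^2=(L-h)!\,\|\varphi_k\|^2=1$. Pairs that do not contain $j$ leave $u_j$ unchanged. Hence

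$$
(V-e_k)\Psi_k=\sum_{i\ne j}W_{ij}\phi_j,\qquad W_{ij}\phi_j=\Bigl(\frac{u_i+u_j}2\Bigr)^{L-h}W_{ij}\varphi_k .
$$

Each of the functions $\phi_j$ and $W_{ij}\phi_j$ has the form $u^{L-h}\varphi$, with a linear form $\|u\|\le1$ and a polynomial of degree $h$ obeying $\|\varphi\|\le\|\varphi_k\|$. By Wick's theorem, the overlap of two such functions is a sum of $L!$ contractions. Each contraction contains at least $L-2h$ factors $\langle u,u'\rangle$, and the rest is at most $\|\varphi_k\|^2/h!$ by Schwarz's inequality. The overlap is thus bounded by $\binom Lh|\langle u,u'\rangle|^{L-2h}$.

Put $\xi=\binom Lh2^{2h-L}$, and note that $\langle u_i,u_j\rangle=-1/(N-1)$ for $i\ne j$. If two of the functions share an index, then $|\langle u,u'\rangle|\le1/2$ and their overlap is at most $\xi$. The only exception is $\langle\phi_j,\phi_j\rangle=1$. If they share no index, then $|\langle u,u'\rangle|=1/(N-1)$ and their overlap is at most $2\xi/(N-1)$. Counting terms gives $\|\Psi_k\|^2=N[1+O(\xi)]$ and, in the normalized state $\Psi_k$,

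$$
\langle V-e_k\rangle=O(N\xi),\qquad\langle(V-e_k)^2\rangle=O(N^2\xi).
$$

Let $c$ be the amplitude of $\psi_k$ in this state. Expanding in eigenstates and using (24), we obtain

$$
1-|c|^2\le\frac{\langle(V-e_k)^2\rangle}{\Delta_k^2},\qquad|c|^2\,|\epsilon_k-e_k|\le|\langle V-e_k\rangle|+\frac{\langle(V-e_k)^2\rangle}{\Delta_k}.
$$

For $L_k$ large enough that $|c|^2\ge1/2$, these are the bounds (23).

In summary, the independent-mode formula gives the position of the $k$-th non-spurious level at every angular momentum, with an error of optimal order that depends only on the number of excited bosons. It describes almost all levels for $1\ll L\ll N^2/\ln^2N$. The highest levels belong to one boson orbiting a vibrating condensate, and the polynomials (22) approximate them with exponential accuracy. We have not computed the numerical constants. The bound (3) does not resolve individual spacings in the dense part of the spectrum, and it gives no asymptotic information on levels with a finite fraction of excited bosons, such as the ground state at $L\sim N$.
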